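\documentclass[11pt]{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\Ls}{\mathcal{L}_\sigma}
\newcommand{\fl}{(-\Delta)^\sigma}

\begin{document}

\title{Compactness for nonlocal critical equations\\ by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu, Peng and Xiong proved a universal local bound for nonnegative solutions of the critical equation for the regional fractional Laplacian in dimensions $n\ge 4\sigma$. We give a short proof of this bound, of their compactness theorem for nonnegative potentials, and of their vanishing rate for the potentials at blow up points. In high dimensions the rate is improved. The proof compares a solution with one Kelvin transform of itself near one bubble. It needs no decay estimate for the solution and no information on other bubbles.
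\end{abstract}

\section{Introduction}

Let $n\ge 2$ and $0<\sigma<1$, and write $m=n-2\sigma$, $p=\frac{n+2\sigma}{n-2\sigma}$. On an open set $\om\subset\R^n$, the regional fractional Laplacian is
\[
(-\Delta_\om)^\sigma u(x)=c_{n,\sigma}\,\mathrm{P.V.}\int_\om\frac{u(x)-u(y)}{|x-y|^{n+2\sigma}}\,\ud y,
\]
with $c_{n,\sigma}>0$ chosen so that $\om=\R^n$ gives the usual operator $\fl$. For a suitable $c_0=c_0(n,\sigma)>0$, the \emph{bubble}
\[
U(x)=c_0(1+|x|^2)^{-m/2}
\]
and all its dilations $\lda^{m/2}U(\lda x)$ solve $\fl u=u^p$. So this equation has no local a priori bound. Niu, Peng and Xiong \cite{NPX} found that removing any set of positive measure from $\R^n$ restores the bound.

\begin{thm}[\cite{NPX}]\label{thm:1}
Let $n\ge4\sigma$, and let $\om\supset B_1$ be an open set whose complement has positive measure. Every nonnegative solution $u\in C^2(\om)$ of
\[
(-\Delta_\om)^\sigma u=u^{p}\quad\mbox{in }B_1
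\]
satisfies $\|u\|_{C^2(B_{1/2})}\le C(n,\sigma,\om)$.
\end{thm}

Our purpose is to give a simpler proof. If $u$ is set equal to zero outside $\om$, then
\begin{equation}\label{eq:regional}
(-\Delta_\om)^\sigma u=\fl u-A_\om u,\qquad
A_\om(x)=c_{n,\sigma}\int_{\R^n\setminus\om}\frac{\ud y}{|x-y|^{n+2\sigma}}>0 .
\end{equation}
As in \cite{NPX}, we therefore study solutions $u\in C^2(B_3)\cap\Ls$ of
\begin{equation}\label{eq:main}
\fl u=a(x)u+u^p\quad\mbox{in }B_3,\qquad u\ge0\quad\mbox{in }\R^n.
\end{equation}
Here $\Ls$ is the space with norm $\|u\|_{\Ls}=\int_{\R^n}|u|(1+|x|)^{-n-2\sigma}\,\ud x$, and we always assume
\begin{equation}\label{eq:a}
a\ge0,\qquad \|a\|_{C^4(B_3)}\le A_0 .
\end{equation}

\begin{thm}[\cite{NPX}]\label{thm:2}
Let $u$ and $a$ satisfy \eqref{eq:main} and \eqref{eq:a}. Suppose that for some $\gamma>0$ either
\begin{itemize}
\item[(i)] $n\ge4\sigma$ and $a\ge\gamma$ in $\bar B_{3/2}$, or
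\item[(ii)] $n\ge4\sigma+2$ and $\max\{a,\Delta a\}\ge\gamma$ in $\bar B_{3/2}$.
\end{itemize}
Then $\|u\|_{C^2(B_1)}\le C(n,\sigma,A_0,\gamma)$.
\end{thm}

The hypotheses in \cite{NPX} are that $a>0$ in $B_2$, or that $\Delta a>0$ on $\{a=0\}\cap B_2$. By continuity they imply (i) and (ii), respectively. In the second case \cite{NPX} states the constant in terms of $\inf_{\{a=0\}\cap B_2}\Delta a$, while the proof there uses a quantity like $\gamma$. Remark \ref{rem:constant} shows that the infimum alone does not suffice.

The third theorem is the counterpart for \eqref{eq:main} of the vanishing of the Weyl tensor at blow up points of the Yamabe equation, for which see Li-Zhang \cite{LZ} and Marques \cite{M}.

\begin{thm}\label{thm:3}
Let $n\ge4\sigma+2$, and let $u_i$, $a_i$ satisfy \eqref{eq:main} and \eqref{eq:a}. Suppose that $x_i\to\bar x\in B_2$ and $u_i(x_i)\to\infty$. Then for large $i$ there are local maximum points $y_i\to\bar x$ of $u_i$, with $u_i(y_i)\ge u_i(x_i)$, such that
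\begin{align*}
\va_i^{-2}a_i(y_i)+|\ln\va_i|\,|\Delta a_i(y_i)|&\le C &&\mbox{if }n=4\sigma+2,\\
\va_i^{-2}a_i(y_i)+|\Delta a_i(y_i)|&\le C\va_i^{\min\{n-4\sigma-2,\,2\}} &&\mbox{if }n>4\sigma+2,
\end{align*}
where $\va_i=(c_0/u_i(y_i))^{2/m}$ and $C=C(n,\sigma,A_0)$. In particular $a_i(\bar x)\to0$ and $\Delta a_i(\bar x)\to0$. One can take $y_i=x_i$ if, for some constants $\bar b,\bar d>0$,
\begin{equation}\label{eq:max}
x_i\mbox{ is a local maximum point of }u_i\quad\mbox{and}\quad u_i\le\bar b\,u_i(x_i)\mbox{ in }B_{\bar d}(x_i).
\end{equation}
\end{thm}

Theorem 1.3 of \cite{NPX} assumes in addition that $\Delta a_i\ge0$ where $a_i$ is small. It has the same rate for $n<6\sigma+2$, and the weaker rates $\va_i^{2\sigma}|\ln\va_i|$ for $n=6\sigma+2$ and $\va_i^{2\sigma}$ for $n>6\sigma+2$. (For $n=4\sigma+2$, the first term is printed in the arXiv version with $\ln u_i$ in place of $(\ln u_i)^{-1}$. The form above is the one given by Proposition 6.1 there, and the one stated in \cite{NTZ}.)

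The proof in \cite{NPX} follows Schoen's scheme, in the fractional form of Jin-Li-Xiong \cite{JLX}. It passes through the Caffarelli-Silvestre extension, Green's functions and a B\^ocher theorem, sharp upper bounds at isolated simple blow up points, expansions based on the non-degeneracy of $U$, and the separation of blow up points. Niu-Tang-Zhou \cite{NTZ} carry out the same scheme for higher order equations by means of integral representations. We use none of these steps, and keep only the standard rescaling that produces one bubble.

The idea is as follows. Let $v$ be a rescaled solution close to $U$, and $v^*$ its Kelvin transform. Outside the unit ball $v^*$ is uniformly comparable to $U$, whatever $v$ does there. By convexity,
\[
v^p-(v^*)^p\ge p(v^*)^{p-1}(v-v^*).
\]
So $v-v^*$ is a supersolution of a linear equation whose coefficient is known up to a factor $1+o(1)$, and other bubbles enter only with a favorable sign. Testing against the dilation mode of $U$ gives one half of the Pohozaev balance, and this half is enough.

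The comparison of a blowing up solution with its reflection, corrected by an auxiliary function, comes from the moving plane and moving sphere arguments of Chen-Lin \cite{CL}, Li-Zhang \cite{LZ} and Zhang \cite{Z}; see Du-Yang \cite{DY} for fractional equations. Here the sphere is fixed by the usual orthogonality condition, and Lemma \ref{lem:linear} replaces the moving procedure and its barriers. That lemma combines three known devices: the reflected kernel used by Chen-Li-Zhang \cite{CLZ}, the ground state substitution (see Frank-Lieb-Seiringer \cite{FLS}), and Doeblin's idea of bounding a kernel from below by a product.

Section \ref{sec:2} contains the linear lemma, and section \ref{sec:3} recalls how a bubble is extracted. The one-sided Pohozaev inequality is proved in section \ref{sec:4}, and the theorems are deduced from it in section \ref{sec:5}.

\section{A lemma on the linearized operator}\label{sec:2}

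Let $x^*=x/|x|^2$ and $f^*(x)=|x|^{-m}f(x^*)$. The inversion has Jacobian $|x|^{-2n}$, and $f\mapsto f^*$ is an isometry of $\Ls$. If $f\in\Ls$ is $C^2$ near $x^*$, then
\begin{equation}\label{eq:kelvin}
\fl f^*(x)=|x|^{-n-2\sigma}\big(\fl f\big)(x^*).
\end{equation}
See \cite[Appendix A]{RS} for bounded smooth $f$; the general case follows by approximation. Set
\[
V=pU^{p-1},\qquad Z=\frac{|x|^2-1}{|x|^2+1}\,U,\qquad L=\fl-V .
\]
The derivative of $\lda^{m/2}U(\lda x)$ at $\lda=1$ is $-\frac m2Z$, so $LZ=0$. Moreover,
\[
U^*=U,\qquad Z^*=-Z,\qquad V(x^*)=|x|^{4\sigma}V(x),
\]
and
\begin{equation}\label{eq:VZ}
VZ=pc_0^p\,(|x|^2-1)(1+|x|^2)^{-N-1},\qquad N:=\tfrac{n+2\sigma}2 .
\end{equation}
On $\Sigma=\{|x|>1\}$ we have $Z>0$, and $\ud\mu=VZ^2\,\ud x$ is a finite measure. Level sets such as $\{\xi\le t\}$ will always be taken inside $\Sigma$.

\begin{lem}\label{lem:linear}
Let $R>1$. Suppose that $w\in\Ls$ is $C^2$ near $K=\{1/R\le|x|\le R\}$, that $w^*=-w$, and that $\xi=w/Z$ satisfies
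\[
\xi\ge2\quad\mbox{for }|x|\ge R,\qquad \int_\Sigma\xi\,\ud\mu=0 .
\]
Then, with a constant $c=c(n,\sigma)>0$,
\[
\int_{\{\xi\le t\}}Z\,Lw\,\ud x\le c\int_{\{\xi\le t\}}\xi\,\ud\mu\qquad\mbox{for all }t\le1 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:VZ}, $\xi\in L^1(\mu)$. On the unit sphere $w=Z=0$ and $\nabla Z\ne0$, so $\xi$ is $C^1$ near $K$. Also $\xi(x^*)=\xi(x)$. Let $F:\R\to[0,1]$ be Lipschitz, nonincreasing and zero on $[2,\infty)$. Then $\varphi=F(\xi)$ is Lipschitz in $\R^n$ and supported in $K$, and
\[
D(x,y):=(\xi(x)-\xi(y))(\varphi(x)-\varphi(y))\le0 .
\]
Since $LZ=0$, for $x\in K$ we have
\[
Z\,Lw=Z\fl w-w\fl Z=c_{n,\sigma}\,\mathrm{P.V.}\int_{\R^n}\frac{Z(x)Z(y)(\xi(x)-\xi(y))}{|x-y|^{2N}}\,\ud y,
\]
and the principal value converges uniformly on $K$. Multiply by $\varphi(x)$, integrate, and symmetrize in $x$ and $y$:
\[
\int_K\varphi Z\,Lw\,\ud x=\frac{c_{n,\sigma}}2\iint_{\R^n\times\R^n}\frac{Z(x)Z(y)D(x,y)}{|x-y|^{2N}}\,\ud x\,\ud y .
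\]
The double integral converges absolutely, because $D=0$ unless $x$ or $y$ lies in $K$, $D=O(|x-y|^2)$ near the diagonal, and $w,Z\in\Ls$. Now map $B_1$ to $\Sigma$ by inversion in each variable, using \eqref{eq:kelvin} on the left. This gives
\begin{equation}\label{eq:fold}
\int_{K\cap\Sigma}\varphi Z\,Lw\,\ud x=\frac{c_{n,\sigma}}2\iint_{\Sigma\times\Sigma}J(x,y)Z(x)Z(y)D(x,y)\,\ud x\,\ud y,
\end{equation}
where $J(x,y)=|x-y|^{-2N}-(|y||x-y^*|)^{-2N}$. Observe that
\[
|y|^2|x-y^*|^2=|x-y|^2+(|x|^2-1)(|y|^2-1)\le(1+|x|^2)(1+|y|^2).
\]
Since $A^{-N}-B^{-N}\ge N(B-A)B^{-N-1}$ for $0<A\le B$, it follows from \eqref{eq:VZ} that in $\Sigma\times\Sigma$
\[
J(x,y)\ge \frac{N(|x|^2-1)(|y|^2-1)}{(1+|x|^2)^{N+1}(1+|y|^2)^{N+1}}=c'\,(VZ)(x)\,(VZ)(y),
\]
with $c'=c'(n,\sigma)>0$. As $D\le0$ and $\xi$ has mean zero, the right side of \eqref{eq:fold} is at most
\[
\frac{c_{n,\sigma}c'}2\iint_{\Sigma\times\Sigma}D\,\ud\mu\,\ud\mu=c_{n,\sigma}c'\mu(\Sigma)\int_\Sigma\xi\varphi\,\ud\mu .
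\]
Let $F$ decrease to the characteristic function of $(-\infty,t]$. The lemma follows by dominated convergence.
\end{proof}

\section{Blow up limits}\label{sec:3}

This section is standard. We use three classical results, in which $v\in C^2(B_2)\cap\Ls$.

\begin{itemize}
\item[1.] \emph{Interior estimates} (\cite[Section 2]{RS}, applied to mollifications of $v$). If $\fl v=f$ in $B_2$, then
\begin{align*}
\|v\|_{C^{s}(B_{1/2})}&\le C\big(\|v\|_{\Ls}+\|v\|_{L^\infty(B_2)}+\|f\|_{L^\infty(B_2)}\big),\\
\|v\|_{C^{s+2\sigma}(B_{1/2})}&\le C\big(\|v\|_{\Ls}+\|v\|_{C^s(B_2)}+\|f\|_{C^s(B_2)}\big).
\end{align*}
The first holds for $0<s<2\sigma$, and the second for $s>0$ with $s,s+2\sigma\notin\mathbb{N}$.

\item[2.] \emph{Harnack inequality} (\cite{CS,TX}). If $v\ge0$ in $\R^n$ and $\fl v=qv$ in $B_2$, then $\sup_{B_{1/2}}v\le C\inf_{B_{1/2}}v$, where $C$ depends only on $n$, $\sigma$ and a bound for $|q|$.

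\item[3.] \emph{Liouville theorem} (\cite{CLO,Li}; in this form, \cite{CLZ}). If $0\le v\in C^2(\R^n)$ solves $\fl v=v^p$ in $\R^n$ and $v\not\equiv0$, then $v=\lda^{m/2}U(\lda(\cdot-z))$ for some $\lda>0$ and $z\in\R^n$.
\end{itemize}

The tail bound in the next lemma excludes the constant that can otherwise appear in limits of fractional Laplacians; see \cite{DJXY}.

\begin{lem}\label{lem:reg}
Let $v\in C^2(B_r)\cap\Ls$ be nonnegative in $\R^n$ and solve $\fl v=bv+v^p$ in $B_r$, with $b\ge0$. Then
\begin{equation}\label{eq:tail}
\int_{|y|>r}\frac{v(y)}{|y|^{n+2\sigma}}\,\ud y\le C(n,\sigma)\,r^{-2\sigma}\sup_{B_r}v .
\end{equation}
If also $\sup_{B_r}v+\|b\|_{C^2(B_r)}\le M$, then $\|v\|_{C^{2+\sigma}(B_{r/2})}\le C(n,\sigma,r,M)$.
\end{lem}

\begin{proof}
For \eqref{eq:tail} we may rescale to $r=1$. Fix a nonzero $\eta\in C_c^\infty(B_{1/2})$ with $\eta\ge0$. Then $\fl\eta\le C$ everywhere, and $\fl\eta(y)\le-C^{-1}|y|^{-n-2\sigma}$ for $|y|>1$. So \eqref{eq:tail} follows from $\int v\fl\eta=\int\eta\fl v\ge0$.

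By the Harnack inequality, either $v=0$ in $B_{3r/4}$, or $v/v(0)$ lies between two positive constants there. In the second case \eqref{eq:tail}, applied in $B_{3r/4}$, bounds $v/v(0)$ in $\Ls$. Since $t^p$ is smooth for $t>0$, finitely many applications of the interior estimates to $v/v(0)$ give the last assertion.
\end{proof}

From now on $u_i$ and $a_i$ satisfy \eqref{eq:main} and \eqref{eq:a}. Given $y_i\to\bar x\in B_2$ with $u_i(y_i)\to\infty$, put
\begin{equation}\label{eq:rescale}
\va_i=(c_0/u_i(y_i))^{2/m},\qquad v_i(x)=\va_i^{m/2}u_i(y_i+\va_ix).
\end{equation}
Then $v_i(0)=U(0)$, and $\fl v_i=\va_i^{2\sigma}a_i(y_i+\va_ix)v_i+v_i^p$ in $B_{1/\va_i}$ for large $i$.

\begin{defn}
We call $y_i$ a peak sequence if $v_i\to U$ in $C^2_{loc}(\R^n)$ and in $\Ls$.
\end{defn}

\begin{lem}\label{lem:peak}
If $x_i\to\bar x\in B_2$ and $u_i(x_i)\to\infty$, then there is a peak sequence $y_i\to\bar x$ such that, for large $i$, $y_i$ is a local maximum point of $u_i$ and $u_i(y_i)\ge u_i(x_i)$. Under \eqref{eq:max} one can take $y_i=x_i$.
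\end{lem}

\begin{proof}
Suppose first that the functions \eqref{eq:rescale} are bounded by a fixed constant on balls $B_{\rho_i}$ with $\rho_i\to\infty$. By Lemma \ref{lem:reg}, every subsequence has a further subsequence converging in $C^2_{loc}$, and by \eqref{eq:tail} also in $\Ls$. The equation passes to the limit, so the limit is $\lda^{m/2}U(\lda(\cdot-z))$. Its value at $0$ gives $\lda=1+\lda^2|z|^2\ge2\lda|z|$, so $|z|\le1/2$. If moreover $\nabla u_i(y_i)=0$, then $z=0$ and $\lda=1$, so $y_i$ is a peak sequence. This proves the last assertion.

In general, let $s_i=u_i(x_i)^{-1/m}$, let $z_i$ maximize $(s_i-|x-x_i|)^{m/2}u_i(x)$ over $\bar B_{s_i}(x_i)$, and put $2d_i=s_i-|z_i-x_i|$. Then
\[
u_i(z_i)\ge u_i(x_i),\qquad d_i^{m/2}u_i(z_i)\to\infty,\qquad u_i\le2^{m/2}u_i(z_i)\quad\mbox{in }B_{d_i}(z_i).
\]
So the first paragraph applies to the centers $z_i$. Let $y_i$ maximize $u_i$ over the closed ball about $z_i$ of radius $(c_0/u_i(z_i))^{2/m}=o(d_i)$. Every limit has $|z|\le1/2$, so $y_i$ is an interior point for large $i$. Since $u_i\le2^{m/2}u_i(y_i)$ in $B_{d_i/2}(y_i)$, the first paragraph shows that $y_i$ is a peak sequence.
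\end{proof}

\section{A one-sided Pohozaev inequality for blow up solutions}\label{sec:4}

\begin{prop}\label{prop:key}
Let $y_i$ be a peak sequence. There are $r_i=(1+o(1))\va_i$ such that $\tilde a_i(x)=a_i(y_i+r_ix)$ satisfies, for large $i$ and all $1\le\ell\le r_i^{-1/3}$,
\begin{equation}\label{eq:key}
\int_{B_\ell}\tilde a_i\,UZ\,\ud x\le o(1)\int_{B_1}\tilde a_i\,\ud x+C(n,\sigma)\,r_i^{n-4\sigma}.
\end{equation}
Here $o(1)$ is independent of $\ell$ and tends to $0$ as $i\to\infty$.
\end{prop}

\begin{proof}
We take $i$ large and often omit it from the notation. Put
\[
R=1/(2\va_i),\qquad \kappa=8c_0R^{-m}.
\]

\emph{Step 1. Choice of the sphere.} By \eqref{eq:VZ} and the convergence in $\Ls$, the continuous functions
\[
\Phi_i(\lda)=\int_{\R^n}VZ\,\big(\lda^{m/2}v_i(\lda x)+\kappa\big)\,\ud x
\]
converge pointwise to $\Phi(\lda)=\int_{\R^n}VZ\,\lda^{m/2}U(\lda x)\,\ud x$. Inversion shows that $\Phi(1)=0$, and $\Phi'(1)=-\frac m2\int_{\R^n} VZ^2<0$. Hence $\Phi_i(\lda_i)=0$ for some $\lda_i\to1$. Set
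\[
r_i=\lda_i\va_i,\qquad v(x)=r_i^{m/2}u_i(y_i+r_ix),\qquad b=r_i^{2\sigma}\tilde a_i .
\]
Then $\fl v=bv+v^p$ near $\bar B_R$, and $v\to U$ in $C^2_{loc}$. In particular,
\begin{equation}\label{eq:ratio}
\frac{v^*(x)}{U(x)}=\frac{v(x^*)}{U(x^*)}\to1\quad\mbox{uniformly in }\Sigma .
\end{equation}
Define
\[
w=(v+\kappa)-(v+\kappa)^*=v-v^*+\kappa(1-|x|^{-m}),\qquad\xi=w/Z .
\]
Then $w^*=-w$, and by inversion $\int_\Sigma\xi\,\ud\mu=\Phi_i(\lda_i)=0$. For $|x|\ge R$ we have $v\ge0$, $v^*\le2U$ and $\kappa\ge8U$, so that $w\ge\kappa/2-2U\ge2U\ge2Z$. Thus Lemma \ref{lem:linear} applies to $w$.

\emph{Step 2. A linear inequality for $w$.} In $\Sigma$ let
\[
b_1=b\,\chi_{\{|x|<r_i^{-1/3}\}},\qquad b_2(x)=|x|^{-4\sigma}b(x^*),\qquad Q=p(v^*)^{p-1}+b_1 .
\]
We have $b_1/V\le CA_0r_i^{2\sigma}r_i^{-4\sigma/3}\to0$. Together with \eqref{eq:ratio}, this gives numbers $\delta=\delta_i\to0$ such that
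\begin{equation}\label{eq:delta}
|v^*-U|\le\delta U,\qquad 0\le b_1\le\delta V,\qquad|Q-V|\le\delta V\qquad\mbox{in }\Sigma .
\end{equation}
For $1<|x|<R$, \eqref{eq:kelvin}, the convexity of $t^p$ and $bv\ge b_1v$ yield
\[
\fl w=v^p-(v^*)^p+bv-b_2v^*\ge Q(v-v^*)+b_1v^*-b_2v^* .
\]
Since $v-v^*\ge w-\kappa$ and $0\le Q\le 2V$, we obtain
\begin{equation}\label{eq:super}
Lw\ge b_1v^*-(b_2v^*+2\kappa V)-\delta V|w|\qquad\mbox{for }1<|x|<R .
\end{equation}

\emph{Step 3. Testing against $Z$.} Let
\[
H=\int_\Sigma(b_2v^*+2\kappa V)Z\,\ud x,\qquad E=\int_\Sigma\xi^+\,\ud\mu=\int_\Sigma\xi^-\,\ud\mu .
\]
By \eqref{eq:super} and Lemma \ref{lem:linear},
\begin{equation}\label{eq:level}
0\le\int_{\{\xi\le t\}}b_1v^*Z\,\ud x\le H+\int_{\{\xi\le t\}}(c\,\xi+\delta|\xi|)\,\ud\mu\qquad\mbox{for }t\le1 .
\end{equation}
Taking $t=0$ gives $(c-\delta)E\le H$. Taking $t=1$, and noting that $\int_{\{\xi\le1\}}\xi\,\ud\mu\le0$, gives
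\[
\int_{\{\xi\le1\}}b_1v^*Z\,\ud x\le H+2\delta E .
\]
On $\{1\le|x|\le2\}$ we have $w\to0$ in $C^1$, and $w=0$ on the unit sphere, so $\xi\to0$ uniformly there. Hence $\{\xi>1\}\subset\{|x|>2\}$, where $v^*\le2U\le4Z$. By \eqref{eq:delta},
\[
\int_{\{\xi>1\}}b_1v^*Z\,\ud x\le4\delta\,\mu(\{\xi>1\})\le4\delta E .
\]
Adding the last two estimates,
\begin{equation}\label{eq:sum}
\int_\Sigma b_1v^*Z\,\ud x\le H+6\delta E\le\Big(1+\frac{6\delta}{c-\delta}\Big)H .
\end{equation}
By inversion $\int_\Sigma b_2UZ=\int_{B_1}bU|Z|$, and by \eqref{eq:VZ} $\int_\Sigma VZ<\infty$. So \eqref{eq:delta} and \eqref{eq:sum} give, for $1\le\ell\le r_i^{-1/3}$,
\[
\int_{B_\ell\setminus B_1}bUZ\,\ud x\le\int_\Sigma b_1UZ\,\ud x\le(1+o(1))\int_{B_1}bU|Z|\,\ud x+C(n,\sigma)\,r_i^{m}.
\]
Since $Z<0$ in $B_1$, subtracting $\int_{B_1}bU|Z|$ and dividing by $r_i^{2\sigma}$ proves \eqref{eq:key}.
\end{proof}

\section{Proof of the main theorems}\label{sec:5}

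For $k=0,2$ let $M_k(\ell)=\int_{B_\ell}|x|^kUZ\,\ud x$. Inverting the part over $B_1$, we find
\begin{equation}\label{eq:moment}
\lim_{\ell\to\infty}M_k(\ell)=\int_\Sigma\big(|x|^k-|x|^{-k-4\sigma}\big)UZ\,\ud x\in(0,\infty].
\end{equation}
Since $UZ\sim c_0^2|x|^{4\sigma-2n}$ at infinity, we also have
\begin{equation}\label{eq:log}
M_k(\ell)\ge C^{-1}\ln\ell\quad\mbox{for large }\ell,\quad\mbox{if }n=4\sigma+k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:2} (i)]
By Lemma \ref{lem:reg} it suffices to bound $u$ in $\bar B_{3/2}$. If there is no such bound, we find $u_i$, $a_i$ satisfying the hypotheses with the same $A_0$ and $\gamma$, and points $x_i\to\bar x\in\bar B_{3/2}$ with $u_i(x_i)\to\infty$. Take the peak sequence of Lemma \ref{lem:peak}. Along a subsequence $a_i(\bar x)\to\bar a\ge\gamma$, and then $\tilde a_i\to\bar a$ locally uniformly. Letting $i\to\infty$ in \eqref{eq:key}, we obtain for every $\ell\ge1$
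\[
\bar a\,M_0(\ell)\le\begin{cases}0&\mbox{if }n>4\sigma,\\ C(n,\sigma)&\mbox{if }n=4\sigma.\end{cases}
\]
This contradicts \eqref{eq:moment} in the first case and \eqref{eq:log} in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Extend $u$ by zero. Since $u\ge0$ and the integral defining $(-\Delta_\om)^\sigma u(0)$ is finite, $u\in\Ls$. The function $A_\om$ in \eqref{eq:regional} is smooth and positive on $\bar B_{3/4}$. For $x_0\in B_{1/2}$, the function $12^{-m/2}u(x_0+x/12)$ solves \eqref{eq:main} with $a(x)=12^{-2\sigma}A_\om(x_0+x/12)$. Theorem \ref{thm:2} (i) applies, with $A_0$ and $\gamma$ depending only on $n$, $\sigma$ and $\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $y_i$ from Lemma \ref{lem:peak} and $r=r_i$ from Proposition \ref{prop:key}. Put
\[
\alpha=a_i(y_i)\ge0,\qquad\beta=\frac{r^2}{2n}\Delta a_i(y_i).
\]
By Taylor's formula, the mean of $\tilde a_i$ over $\partial B_t$ is $\alpha+\beta t^2+O(r^4t^4)$ for $0<t<1/r$. This mean is nonnegative, so
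\begin{equation}\label{eq:neg}
\beta^-\le\alpha t^{-2}+Cr^4t^2 .
\end{equation}
Since $UZ$ is radial, the same expansion turns \eqref{eq:key} into
\begin{equation}\label{eq:taylor}
\alpha M_0(\ell)+\beta M_2(\ell)\le o(1)(\alpha+|\beta|)+Cr^{n-4\sigma}+Cr^4\int_{B_\ell}|x|^4U^2\,\ud x .
\end{equation}
By \eqref{eq:moment} we can fix $\ell=\ell(n,\sigma)$ with $M_0(\ell),M_2(\ell)>0$, and then $t=t(n,\sigma)$ with $4M_2(\ell)\le t^2M_0(\ell)$. As $\beta=|\beta|-2\beta^-$, \eqref{eq:neg} shows that the left side of \eqref{eq:taylor} is at least $\frac12\alpha M_0(\ell)+|\beta|M_2(\ell)-Cr^4$. Hence, for large $i$,
\[
\alpha+|\beta|\le C(r^{n-4\sigma}+r^4).
\]
Since $r/\va_i\to1$, this is the required estimate when $n>4\sigma+2$.

When $n=4\sigma+2$ it gives $\alpha+|\beta|\le Cr^2$. Use \eqref{eq:taylor} once more, with $\ell=r^{-1/3}$. Now $M_0(\ell)>0$ and $\int_{B_\ell}|x|^4U^2\le C\ell^2$, so \eqref{eq:log} yields $\beta^+|\ln r|\le Cr^2$. Finally, \eqref{eq:neg} with $t=r^{-1/2}$ yields $\beta^-\le Cr^3$. This proves the estimate for $n=4\sigma+2$.

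In both cases $a_i(y_i)\to0$ and $\Delta a_i(y_i)\to0$. By \eqref{eq:a}, the same holds at $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} (ii)]
As in case (i), a failure of the bound produces $u_i$, $a_i$ and $x_i\to\bar x\in\bar B_{3/2}$ with $u_i(x_i)\to\infty$. Theorem \ref{thm:3} then gives $\gamma\le\max\{a_i(\bar x),\Delta a_i(\bar x)\}\to0$, a contradiction.
\end{proof}

\begin{rem}\label{rem:constant}
In Theorem \ref{thm:2} (ii), $\gamma$ cannot be replaced by $\inf_{\{a=0\}\cap B_2}\Delta a$. Let $n\ge6$ and $|e|=1$. For small $\tau>0$ put
\[
\phi=\tau\big(\chi_{\{5<|y-e|<6\}}-4^\sigma\chi_{\{10<|y-e|<12\}}\big).
\]
In $B_5(e)$, the function $q=-\fl\phi$ equals $g(|x-e|)-g(|x-e|/2)$, where
\[
g(|x|)=\tau c_{n,\sigma}\int_{5<|y|<6}|x-y|^{-n-2\sigma}\,\ud y .
\]
The function $g(|x|)$ has positive Laplacian in $B_5$, so $g$ is strictly increasing. Hence $q\ge0$ in $B_3$, $q$ vanishes there only at $e$, and $\Delta q(e)>0$. For $0<\va<1$, the pair
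\[
u_\va=c_0\va^{m/2}\big((\va^2+|x|^2)^{-m/2}-\phi\big),\qquad a_\va=(\va^2+|x|^2)^{m/2}q
\]
solves \eqref{eq:main}. Since $m>4$, the potentials $a_\va$ are bounded in $C^4(B_3)$. Their only zero is $e$, and $\Delta a_\va(e)\ge\Delta q(e)>0$. Nevertheless $u_\va(0)\to\infty$ as $\va\to0$.
\end{rem}

\end{document}
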